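\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Dimension bounds for alternating mixed values]
{Dimension bounds for alternating multiple mixed values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alternating multiple mixed values are level four analogues of multiple zeta values in which every summation index has a prescribed parity. By a theorem of Deligne and Goncharov, those of weight $n$ span a space of dimension at most $2^n$. For the subfamily of alternating multiple $S$-values, Xu, Yan and Zhao conjectured an exact dimension formula of order $2^n$. We show that it is false in every weight $n\geq 8$. This follows from an explicit upper bound, valid in all weights, for the span of the values whose parity pattern has at most a given number of repetitions.
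\end{abstract}

\maketitle

\section{Introduction}

Alternating multiple mixed values are the real numbers
\begin{equation}
M(\vec k;\vec\varepsilon;\vec\sigma)=2^r\sum_{\substack{m_1>\cdots>m_r>0\\ m_j\equiv\varepsilon_j\ (\mathrm{mod}\ 2)}}
\frac{\sigma_1^{\lceil m_1/2\rceil}\cdots\sigma_r^{\lceil m_r/2\rceil}}{m_1^{k_1}\cdots m_r^{k_r}},
\label{eq:ammv}
\end{equation}
where $k_j\geq 1$, $\varepsilon_j\in\{0,1\}$, $\sigma_j\in\{\pm1\}$ and $(k_1,\sigma_1)\neq(1,1)$. The weight is $k_1+\cdots+k_r$. These numbers were introduced, in a slightly different notation, by Xu, Yan and Zhao~\cite{XYZ}. When all $\sigma_j=1$ they are the multiple mixed values of~\cite{XZ1}, a family that contains, up to powers of $2$, the multiple zeta values, the $t$-values of Hoffman~\cite{Ho} and the $T$-values of Kaneko and Tsumura~\cite{KT}.

For any such family the basic problem is to find the dimension of its $\QQ$-linear span in each weight. Sharp lower bounds are a matter of transcendence theory, while upper bounds can be obtained from mixed Tate motives~\cite{DG,Te}. In level four, Deligne and Goncharov~\cite{DG} proved the bound $2^n$ in weight $n$, and Deligne~\cite{De} showed that the motivic multiple zeta values of this level attain it.

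Two subfamilies have received special attention. Put $\varepsilon_{r+1}=0$ and call
$$
\#\{1\leq j\leq r\mid \varepsilon_j=\varepsilon_{j+1}\}
$$
the {\bf defect} of the value in Eq.~\eqref{eq:ammv}. The values of defect $0$ are the {\bf alternating multiple $T$-values}. Xu and Zhao~\cite{XZ2} conjectured that their dimensions are the tribonacci numbers $1,2,4,7,13,\dots$. If the parities alternate but $m_r$ is even, then the defect is $1$ and we get the {\bf alternating multiple $S$-values}. Let $\cals_n$ be their span in weight $n$. From computations in low weights, Xu, Yan and Zhao~\cite{XYZ} conjectured that $\dim_\QQ\cals_n=s_n$, where\footnote{The recursion is quoted from memory. Theorem~\ref{thm:growth}(ii) rules out every prediction of order $2^n$, whatever its exact form.}
\begin{equation}
s_1=1,\quad s_2=3,\quad s_n=2s_{n-1}-2\Big\lfloor\frac{n-3}{2}\Big\rfloor\quad(n\geq3).
\label{eq:conj}
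\end{equation}
This would make $\cals_n$ occupy more than half of the dimension $2^n$. Motivic Galois descent~\cite{Gl} has recently been applied to individual alternating mixed values~\cite{XZ3}, but we know of no published bound for $\dim\cals_n$ of smaller order than $2^n$.

We prove such a bound for each defect. Let $\calm_{n,d}$ be the $\QQ$-span of the values of weight $n$ and defect at most $d$, so that $\cals_n\subseteq\calm_{n,1}$. Comparing coefficients shows that a unique power series $G(t)=1+t^2+t^3+2t^4+3t^5+\cdots$ with constant term $1$ satisfies
\begin{equation}
(1-2t)\,G(t)^2+2t(1-t)\,G(t)=G(t^2).
\label{eq:G}
\end{equation}
Set
\begin{equation}
R(t)=t^2(1-t)^2+(1-2t)\,G(t^2),\qquad
Y(t)=\frac{t(1-t)}{\sqrt{R(t)}}=t+t^4+t^5+2t^6+\cdots.
\label{eq:Y}
\end{equation}

\begin{theorem}
{\bf (Dimension bound)} For all $n\geq1$ and $d\geq0$ we have $\dim_\QQ\calm_{n,d}\leq b_{n,d}$, where
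$$
\sum_{n\geq0}b_{n,d}\,t^n=\frac{1-Y(t)^{d+1}}{1-2t}.
$$
\label{thm:main}
\end{theorem}

For $d\geq n$ this is the bound $2^n$. For $d=1$ the square root disappears and the series is $G(t^2)/R(t)$. The first values are
$$
\begin{array}{c|rrrrrrrrr}
n&1&2&3&4&5&6&7&8&9\\ \hline
b_{n,0}&1&2&4&7&13&24&44&81&150\\
b_{n,1}&2&3&6&12&22&42&80&151&286\\
b_{n,2}&2&4&7&14&28&53&103&200&385\\ \hline
s_n&1&3&6&12&22&42&80&156&306
\end{array}
$$
Thus the conjectured dimensions are upper bounds through weight $8$ for the $T$-values and through weight $7$ for the $S$-values. From weight $8$ on, the conjecture for the $S$-values fails.

\begin{theorem}
\begin{enumerate}
\item[(i)] We have $\dim_\QQ\cals_n<s_n$ for every $n\geq8$.
\item[(ii)] For each fixed $d$ we have $\dim_\QQ\calm_{n,d}=O(1.9^n)$.
\item[(iii)] There is a constant $\lambda<2$ such that $\dim_\QQ\calm_{n,\lfloor n/9\rfloor}=O(\lambda^n)$.
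\end{enumerate}
\label{thm:growth}
\end{theorem}

Both theorems concern the real numbers themselves and use no conjecture on periods. We do not prove that the bounds are attained, even motivically, and they do not decide the tribonacci conjecture.

The method is to filter the path algebra by the defect and to find a large subalgebra of the motivic Lie algebra that raises this filtration. Brown~\cite{Br} studies the depth filtration in a similar way. The subalgebra we use is modelled on the Lie algebra of classical mechanics of McLachlan, Ryland and Murua~\cite{MR,MM}: the generator of weight one acts like a kinetic energy, and the defect like the degree in the momenta.

Section~\ref{sec:main} recalls the motivic background and reduces both theorems to four auxiliary results. Two of them, on the defect filtration, are proved in Section~\ref{sec:filt}. The other two, on Hilbert series, are proved in Section~\ref{sec:hilb}.

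\section{The motivic Galois action and the dimension bound}
\label{sec:main}

Section~\ref{ss:prel} fixes the notation and states the known results that we need. Theorems~\ref{thm:main} and~\ref{thm:growth} are then derived in Sections~\ref{ss:proof} and~\ref{ss:growth}.

\subsection{Iterated integrals and the motivic Galois action}
\label{ss:prel}

Let $\mu_4=\{\pm1,\pm i\}$ and $\Sigma=\{0,\infty\}\cup\mu_4$. Consider the free algebra
$$
K=\bigoplus_{n\geq0}K_n=\QQ\langle e_0,e_1,e_{-1},e_i,e_{-i}\rangle,
$$
graded by word length, and define $e_\infty$ by $\sum_{s\in\Sigma}e_s=0$. A permutation $\varphi$ of $\Sigma$ induces an automorphism $\varphi_*$ of $K$ with $\varphi_*e_s=e_{\varphi(s)}$.

For $s\neq\infty$ put $\omega_s=dz/(z-s)$. We regard the words in the $\omega_s$ as the basis dual to the words in the $e_s$, and write $\langle v,w\rangle$ for the pairing. A product $w=\alpha_1\cdots\alpha_n$ of rational linear combinations of the $\omega_s$ is {\bf convergent} if $\alpha_1$ has no pole at $1$ and $\alpha_n$ has no pole at $0$. In this case put
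$$
\int w=\int_{1>z_1>\cdots>z_n>0}\alpha_1(z_1)\cdots\alpha_n(z_n).
$$

Let $I$ be the two-sided ideal of $K$ generated by $e_1+e_{-1}$ and $e_i+e_{-i}$. Define
$$
\overline K=K/(e_1K+Ke_0),\qquad F^m=\text{the image of $I^m$ in }\overline K\quad(m\geq0).
$$
We call $F^\bullet$ the {\bf defect filtration}. Every convergent product defines a linear form on $\overline K$.

\begin{prop}
Every value of weight $n$ and defect at most $d$ has the form $\eta\int w$, where $\eta\in\mu_4$ and $w$ is a convergent product of length $n$ that vanishes on $F^{d+1}$.
\label{pp:int}
\end{prop}

\begin{proof}
Put $\eta_j=1$ if $\sigma_j=1$ and $\eta_j=i$ if $\sigma_j=-1$. Then $\sigma_j^{\lceil m_j/2\rceil}=\eta_j^{m_j+\varepsilon_j}$ in Eq.~\eqref{eq:ammv}. Let $n_j=m_j-m_{j+1}$, with $m_{r+1}=0$, and let $\nu_j=\eta_1\cdots\eta_j$. Then $\prod_j\eta_j^{m_j}=\prod_j\nu_j^{n_j}$, and $n_j$ runs over the positive integers of parity $\delta_j=\varepsilon_j+\varepsilon_{j+1}$. Put
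$$
\beta_j=2\sum_{\substack{\ell>0\\ \ell\equiv\delta_j\ (\mathrm{mod}\ 2)}}\nu_j^{\,\ell}z^{\ell-1}\,dz
=-\big(\omega_{1/\nu_j}+(-1)^{\delta_j}\omega_{-1/\nu_j}\big).
$$
Termwise integration and Abel's theorem give
$$
M(\vec k;\vec\varepsilon;\vec\sigma)=\Big(\prod_j\eta_j^{\varepsilon_j}\Big)\int w,\qquad
w=\omega_0^{k_1-1}\beta_1\cdots\omega_0^{k_r-1}\beta_r.
$$
If $k_1=1$ then $\nu_1=i$, so $w$ is convergent. The form $\omega_0$ and the forms $\beta_j$ with $\delta_j$ odd vanish on both generators of $I$. At most $d$ of the $\delta_j$ are even. Hence $w$ vanishes on $I^{d+1}$.
\end{proof}

Let $\frakg=\bigoplus_{n\geq1}\frakg_n$ be the graded Lie algebra of the unipotent radical of the fundamental group of mixed Tate motives over $\ZZ[i,1/2]$, and let $U=\bigoplus_n U_n$ be its enveloping algebra. For $a,b\in\Sigma$ let ${}_bK_a$ be a copy of $K$. It is the graded realization of the motivic space of paths from $a$ to $b$ in $\mathbb P^1\setminus\Sigma$. The base points are tangent vectors whose coordinates are roots of unity, and the choice among these is immaterial.

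\begin{theorem} {\bf (\cite[\S\S1, 2, 4, 5]{DG}, see also \cite{De})}
\begin{enumerate}
\item[(a)] The Lie algebra $\frakg$ is free on one generator in each degree $n\geq1$.
\item[(b)] Each ${}_bK_a$ is a graded $\frakg$-module. The multiplication maps ${}_{b'}K_b\otimes{}_bK_a\to{}_{b'}K_a$ are $\frakg$-linear, and $\frakg$ annihilates $e_a\in{}_aK_a$.
\item[(c)] For $\xi\in\frakg$ let $\psi_{b,a}(\xi)\in K$ be the result of applying $\xi$ to $1\in{}_bK_a$. If $\varphi$ lies in the group generated by $z\mapsto iz$ and $z\mapsto1/z$, then
$$
\psi_{\varphi(b),\varphi(a)}(\xi)=\varphi_*\psi_{b,a}(\xi).
$$
\item[(d)] Complex conjugation $\kappa$ induces a graded Lie algebra involution $c$ of $\frakg$ with
$$
\psi_{\kappa(b),\kappa(a)}(c\,\xi)=\kappa_*\psi_{b,a}(\xi).
$$
It acts by $(-1)^{n-1}$ on the degree $n$ part of $\frakg^{\ab}=\frakg/[\frakg,\frakg]$.
\item[(e)] Let $\rho$ denote the action of $U$ on ${}_1K_0$. There are elements $u_m\in U_m\otimes\CC$ and $\gamma_m\in K_m$, $m\geq0$, such that every convergent product $w$ of length $n$ satisfies
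$$
\int w=\sum_{m=0}^n(2\pi i)^{n-m}\big\langle\rho(u_m)\gamma_{n-m},\,w\big\rangle.
$$
\end{enumerate}
\label{thm:dg}
\end{theorem}

Part (d) is the compatibility of the construction with base change along $\kappa$. To see the sign, note that $\frakg^{\ab}_n$ is dual to the line $K_{2n-1}(\ZZ[i,1/2])\otimes\QQ$ of algebraic $K$-theory. Its $\kappa$-invariants are $K_{2n-1}(\ZZ[1/2])\otimes\QQ$, which is nonzero exactly for odd $n$~\cite{Bo}. Part (e) comes from the description of the Betti rational structure as the image of the canonical one under the grading automorphism with parameter $2\pi i$, followed by a complex point of the unipotent radical. One applies this to the straight path from $0$ to $1$.

\subsection{Proof of the dimension bound}
\label{ss:proof}

Define an involution $\theta$ of $\frakg$ by $\theta=(-1)^nc$ on $\frakg_n$. Let $\frakg^+$ and $\frakg^-$ be its eigenspaces, whose elements we call {\bf even} and {\bf odd}. By Theorem~\ref{thm:dg}(d), all of $\frakg^{\ab}$ is odd. In particular a generator $x$ of $\frakg_1$ is odd.

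Let $N\subseteq\frakg^-$ be the smallest subspace that contains $x$ and satisfies $[\frakg^+,N]\subseteq N$. Since $[N,N]\subseteq\frakg^+$, the spaces
\begin{equation}
\frakh=[N,N]\oplus N\quad\subseteq\quad\frakf=\frakg^+\oplus N
\label{eq:hf}
\end{equation}
are graded $\theta$-stable subalgebras of $\frakg$. Let $J$ be the augmentation ideal of $U(\frakh)$.

By Theorem~\ref{thm:dg}(b), left multiplication by $e_1$ and right multiplication by $e_0$ commute with $\rho$. So $\rho$ descends to $\overline K$. The first two auxiliary results describe its effect on the defect filtration. They are proved in Section~\ref{sec:filt}.

\begin{theorem}
For $\xi\in\frakg^+$ and $m\geq0$ we have $\rho(\xi)F^m\subseteq F^m$.
\label{thm:even}
\end{theorem}

\begin{theorem}
For $\xi\in\frakh$ and $m\geq0$ we have $\rho(\xi)F^m\subseteq F^{m+1}$.
\label{thm:raise}
\end{theorem}

The other two measure the size of $\frakh$. They are proved in Section~\ref{sec:hilb}.

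\begin{theorem}
The Hilbert series of $\Sym(\frakg/\frakf)$ is $G(t)$, and that of $\frakh^{\ab}$ is $Y(t)$.
\label{thm:gen}
\end{theorem}

\begin{theorem}
For $n,d\geq0$ we have $\sum_{m=0}^n\dim\,(U/J^{d+1}U)_m=b_{n,d}$.
\label{thm:quot}
\end{theorem}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Let $w$ be a convergent product of length $n$ that vanishes on $F^{d+1}$. Theorem~\ref{thm:raise} gives $\rho(J^{d+1}U)\overline K\subseteq F^{d+1}$. So for $0\leq m\leq n$ the rational linear form
$$
f_m(u)=\langle\rho(u)\gamma_{n-m},w\rangle,\qquad u\in U_m,
$$
factors through $(U/J^{d+1}U)_m$. By Theorem~\ref{thm:dg}(e), $\int w$ lies in the image of the $\QQ$-linear map
$$
\bigoplus_{m=0}^n\mathrm{Hom}_\QQ\big((U/J^{d+1}U)_m,\QQ\big)\longrightarrow\CC,\qquad
(f_m)_m\longmapsto\sum_{m=0}^n(2\pi i)^{n-m}f_m(u_m).
$$
This map does not depend on $w$, and its source has dimension $b_{n,d}$ by Theorem~\ref{thm:quot}. By Proposition~\ref{pp:int}, $\calm_{n,d}$ is therefore contained in a $\QQ(i)$-subspace of $\CC$ of dimension at most $b_{n,d}$. Real numbers that are linearly independent over $\QQ$ remain so over $\QQ(i)$. Hence $\dim_\QQ\calm_{n,d}\leq b_{n,d}$.
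\qed

\subsection{Proof of the growth estimates}
\label{ss:growth}

We now prove Theorem~\ref{thm:growth}. Write $B_d(t)=\sum_nb_{n,d}t^n$. By Theorems~\ref{thm:gen} and~\ref{thm:quot}, the series $G$, $Y$ and $B_d$ have nonnegative coefficients.

\smallskip
(i) From $G(t)=1+t^2+t^3+2t^4+O(t^5)$ we obtain
$$
R(t)=1-2t+t^2-2t^3+2t^4-2t^5+t^6-2t^7+2t^8-4t^9+O(t^{10}).
$$
Expanding $B_1(t)=G(t^2)/R(t)$ gives the row $b_{n,1}$ of the table in the introduction. In particular $b_{8,1}=151<156=s_8$ and $b_{9,1}=286$.

The identity $(1-2t)B_1=1-Y^2$ shows that $b_{n,1}\leq2b_{n-1,1}$ for $n\geq1$. So for $n\geq9$,
$$
\frac{b_{n,1}}{2^n}\leq\frac{286}{512}<\frac7{12}.
$$
On the other hand, Eq.~\eqref{eq:conj} gives, for $n\geq2$,
$$
\frac{s_n}{2^n}=\frac34-2\sum_{m=3}^n\Big\lfloor\frac{m-3}2\Big\rfloor2^{-m}>\frac34-\frac16=\frac7{12},
$$
because $\sum_{m\geq3}\lfloor(m-3)/2\rfloor t^m=t^5/((1-t)(1-t^2))$. Now apply Theorem~\ref{thm:main} to $\cals_n\subseteq\calm_{n,1}$.

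\smallskip
(ii) By Theorem~\ref{thm:gen} and the Poincar\'e--Birkhoff--Witt theorem, the coefficient of $t^n$ in $G$ is at most $\dim U_n=2^{n-1}$ for $n\geq1$. Hence $G$ converges for $|t|<1/2$, and
$$
G(t)\leq1+t^2+t^3+2t^4+\frac{16t^5}{1-2t}\qquad(0\leq t<1/2).
$$
This yields
\begin{equation}
G(0.278)<1.18,\qquad G(1/4)\leq\frac{143}{128}<\frac98.
\label{eq:num}
\end{equation}
Clearly $R(t)>0$ for $0\leq t\leq1/2$. For $1/2\leq t\leq10/19$ we have $t^2<0.278$, so
$$
R(t)\geq\Big(\frac{90}{361}\Big)^2-\frac{1.18}{19}>0.
$$
Thus $Y^2=t^2(1-t)^2/R$ is meromorphic for $|t|<1/\sqrt2$ and has no pole on $[0,10/19]$. By Pringsheim's theorem its radius of convergence exceeds $10/19$. The same holds for $Y$, since $tY\leq Y^2$ coefficientwise.

From $R(1/2)=1/16$ we get $Y(1/2)=1$, so $B_d$ has no pole at $1/2$. Its radius of convergence therefore exceeds $10/19$, and $b_{n,d}=O(1.9^n)$.

\smallskip
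(iii) Let $1/2<\tau\leq10/19$, so that $Y(\tau)>1$. For $d\leq n/9$ we have
$$
b_{n,d}\leq\tau^{-n}B_d(\tau)\leq\frac{Y(\tau)}{2\tau-1}\,\lambda(\tau)^n,\qquad\lambda(\tau)=\frac{Y(\tau)^{1/9}}{\tau}.
$$
Differentiating $Y^2R=t^2(1-t)^2$ at $t=1/2$ gives $Y'(1/2)=16\,G(1/4)$. So $\lambda(1/2)=2$, and by Eq.~\eqref{eq:num} the logarithmic derivative of $\lambda$ at $1/2$ is
$$
\frac{16}{9}\,G(1/4)-2<0.
$$
Hence $\lambda(\tau)<2$ for $\tau$ slightly larger than $1/2$.
\qed

\section{Proofs of Theorem~\ref{thm:even} and Theorem~\ref{thm:raise}}
\label{sec:filt}

Both proofs start from an explicit form of $\rho$. Applying $\xi\in\frakg$ to the product $1\cdot1=1$ in Theorem~\ref{thm:dg}(b) gives
\begin{equation}
\psi_{b',a}(\xi)=\psi_{b',b}(\xi)+\psi_{b,a}(\xi),\qquad\text{hence}\quad\psi_{a,b}(\xi)=-\psi_{b,a}(\xi).
\label{eq:cocycle}
\end{equation}
Write $\psi_s=\psi_{s,0}(\xi)$, and let $D_\xi$ be the derivation by which $\xi$ acts on the algebra ${}_0K_0$. The element $e_s\in{}_0K_0$ is the product of $1\in{}_0K_s$, $e_s\in{}_sK_s$ and $1\in{}_sK_0$. Likewise $v\in{}_1K_0$ is the product of $1\in{}_1K_0$ and $v\in{}_0K_0$. Therefore
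\begin{equation}
\rho(\xi)v=\psi_1v+D_\xi v,\qquad D_\xi e_0=0,\qquad D_\xi e_s=[e_s,\psi_s]\quad(s\in\mu_4).
\label{eq:rho}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:even}}

We use the antipodal map $A(z)=-1/\bar z$ of the Riemann sphere. It exchanges $0$ and $\infty$, and it sends $s\in\mu_4$ to $-s$. Since $e_0+e_\infty\in I$, we have $e_{A(s)}\equiv-e_s\pmod I$ for all $s\in\Sigma$. Hence
$$
A_*v\equiv(-1)^nv\pmod I,\qquad v\in K_n.
$$

We may assume that $\xi\in\frakg^+$ is homogeneous of degree $n$, so that $c\,\xi=(-1)^n\xi$. The map $A$ is $\kappa$ followed by $z\mapsto-1/z$. Parts (c) and (d) of Theorem~\ref{thm:dg} then give
$$
(-1)^n\psi_{A(b),A(a)}(\xi)=A_*\psi_{b,a}(\xi)\equiv(-1)^n\psi_{b,a}(\xi)\pmod I.
$$
Take $b=s\in\mu_4$ and $a=-s$. This gives $\psi_{-s,s}(\xi)\equiv\psi_{s,-s}(\xi)\pmod I$. By Eq.~\eqref{eq:cocycle} the two sides are opposite, so
$$
\psi_s-\psi_{-s}=\psi_{s,-s}(\xi)\in I.
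$$
It now follows from Eq.~\eqref{eq:rho} that
$$
D_\xi(e_s+e_{-s})=[e_s+e_{-s},\psi_s]-[e_{-s},\psi_s-\psi_{-s}]\in I.
$$
So the derivation $D_\xi$ preserves $I$, and with it every power $I^m$. Left multiplication by $\psi_1$ also preserves $I^m$. This proves Theorem~\ref{thm:even}.

\subsection{Proof of Theorem~\ref{thm:raise}}

We begin with $\xi=x$. Here $\psi_1\in K_1$, and $cx=x$ because $x$ has degree one. By Theorem~\ref{thm:dg}(d), the letters $e_i$ and $e_{-i}$ have the same coefficient in $\psi_1$. So we can write
$$
\psi_1=\alpha e_0+\beta e_1+p_1,\qquad\alpha,\beta\in\QQ,\quad p_1\in I\cap K_1.
$$
The rotations $z\mapsto sz$, $s\in\mu_4$, preserve $I\cap K_1$, and $z\mapsto-z$ acts trivially on it. Thus Theorem~\ref{thm:dg}(c) gives
$$
\psi_s=\alpha e_0+\beta e_s+p_s,\qquad p_s=p_{-s}\in I.
$$
Let $D'$ be the derivation of $K$ with $D'e_0=0$ and $D'e_s=[e_s,p_s]$ for $s\in\mu_4$. Then $D_xv=\alpha[v,e_0]+D'v$, and Eq.~\eqref{eq:rho} becomes
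\begin{equation}
\rho(x)v=\beta e_1v+\alpha ve_0+p_1v+D'v.
\label{eq:x}
\end{equation}
We have $D'K\subseteq I$ and $D'(e_s+e_{-s})=[e_s+e_{-s},p_s]\in I^2$. By the Leibniz rule, $D'I^m\subseteq I^{m+1}$. Also $p_1I^m\subseteq I^{m+1}$, and the first two terms of Eq.~\eqref{eq:x} vanish in $\overline K$. Hence $\rho(x)F^m\subseteq F^{m+1}$.

The elements $\xi\in\frakg$ with $\rho(\xi)F^m\subseteq F^{m+1}$ for all $m$ form a subalgebra. It contains $x$, and by Theorem~\ref{thm:even} it is stable under brackets with $\frakg^+$. So it contains $N$, and therefore $\frakh$. This proves Theorem~\ref{thm:raise}.

\section{Proofs of Theorem~\ref{thm:gen} and Theorem~\ref{thm:quot}}
\label{sec:hilb}

In this section we use only that $\frakg$ is free and that $\frakg^{\ab}$ is odd, with Hilbert series $V=t/(1-t)$.

\subsection{A lemma on free subalgebras}

For a graded vector space $W$ with a graded involution $\theta$, and for $\epsilon=\pm1$, put
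$$
\chi_\epsilon(W)=\sum_n\big(\dim W_n^++\epsilon\dim W_n^-\big)t^n.
$$
Thus $\chi_1$ is the Hilbert series and $\chi_{-1}$ is the graded trace of $\theta$. Both are multiplicative on tensor products.

\begin{lemma}
Let $\fraka\subseteq\frakb$ be graded $\theta$-stable subalgebras of $\frakg$. Then there are graded $\theta$-equivariant isomorphisms
$$
U(\fraka)\cong T(\fraka^{\ab}),\qquad U(\frakb)\cong U(\fraka)\otimes\Sym(\frakb/\fraka),
$$
of augmented algebras and of left $U(\fraka)$-modules respectively, where $T$ denotes the tensor algebra. Consequently
\begin{equation}
1-\chi_\epsilon(\fraka^{\ab})=\big(1-\chi_\epsilon(\frakb^{\ab})\big)\,\chi_\epsilon\big(\Sym(\frakb/\fraka)\big).
\label{eq:chi}
\end{equation}
\label{lem:free}
\end{lemma}

\begin{proof}
By the Shirshov--Witt theorem~\cite[Chapter~2]{Re}, $\fraka$ is free. As it is positively graded, any graded complement of $[\fraka,\fraka]$ generates it freely. Choosing a $\theta$-stable complement gives the first isomorphism. The second is the Poincar\'e--Birkhoff--Witt isomorphism, obtained by symmetrizing a graded $\theta$-stable complement of $\fraka$ in $\frakb$. Finally $\chi_\epsilon(U(\fraka))=1/(1-\chi_\epsilon(\fraka^{\ab}))$, and the same holds for $\frakb$. This gives Eq.~\eqref{eq:chi}.
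\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

By Eq.~\eqref{eq:hf}, the odd part of $\frakf^{\ab}$ is $N/[\frakg^+,N]$. This is the line spanned by $x$, since $N=\QQ x+[\frakg^+,N]$ and $[\frakg^+,N]$ lies in degrees at least $2$. So there is a series $C(t)$, independent of $\epsilon$ and with constant term $1$, such that
\begin{equation}
1-\chi_\epsilon(\frakf^{\ab})=C-\epsilon t.
\label{eq:C}
\end{equation}

The space $\frakg/\frakf=\frakg^-/N$ is odd. Let $q_n$ be its dimension in degree $n$, and let $H(t)=\prod_n(1-t^n)^{-q_n}$ be the Hilbert series of $\Sym(\frakg/\frakf)$. Then
$$
\chi_{-1}\big(\Sym(\frakg/\frakf)\big)=\prod_n(1+t^n)^{-q_n}=\frac{H(t^2)}{H(t)}.
$$
Applying Eq.~\eqref{eq:chi} to $\frakf\subseteq\frakg$ with both signs, we obtain
\begin{equation}
C-t=(1-V)\,H(t),\qquad C+t=(1+V)\,\frac{H(t^2)}{H(t)}.
\label{eq:two}
\end{equation}
Here $1-V=(1-2t)/(1-t)$ and $1+V=1/(1-t)$. Eliminating $C$ gives
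$$
(1-2t)\,H(t)^2+2t(1-t)\,H(t)=H(t^2).
$$
This is Eq.~\eqref{eq:G}, so $H=G$. Multiplying the two identities in Eq.~\eqref{eq:two} now gives
\begin{equation}
C^2=t^2+\frac{(1-2t)\,G(t^2)}{(1-t)^2}=\frac{R(t)}{(1-t)^2}.
\label{eq:Csq}
\end{equation}

Next consider $\frakh\subseteq\frakf$. The even part of $\frakh$ is $[N,N]\subseteq[\frakh,\frakh]$, so $\frakh^{\ab}$ is odd. Let $Z(t)$ be its Hilbert series. The space $\frakf/\frakh$ is even, so the series $E=\chi_\epsilon(\Sym(\frakf/\frakh))$ does not depend on $\epsilon$. Eqs.~\eqref{eq:chi} and~\eqref{eq:C} give
$$
1-\epsilon Z=(C-\epsilon t)\,E,\qquad\epsilon=\pm1.
$$
Thus $CE=1$ and $Z=tE=t/C$. By Eqs.~\eqref{eq:Csq} and~\eqref{eq:Y}, $Z=Y$. This proves Theorem~\ref{thm:gen}.

\subsection{Proof of Theorem~\ref{thm:quot}}

Apply Lemma~\ref{lem:free} to $\frakh\subseteq\frakg$. It gives an isomorphism of graded vector spaces
$$
U/J^{d+1}U\cong\big(U(\frakh)/J^{d+1}\big)\otimes\Sym(\frakg/\frakh).
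$$
By Theorem~\ref{thm:gen}, the first factor has Hilbert series $1+Y+\cdots+Y^d$. By Eq.~\eqref{eq:chi}, the second has Hilbert series $(1-Y)/(1-V)$. Therefore
$$
\sum_{m\geq0}\dim\,(U/J^{d+1}U)_m\,t^m=\frac{(1-t)\,(1-Y^{d+1})}{1-2t}.
$$
Dividing by $1-t$ replaces the coefficients by their partial sums and turns the right hand side into $\sum_nb_{n,d}t^n$. This proves Theorem~\ref{thm:quot}.

\end{document}
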